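# Sharp error bounds for the finite element ground state of a Bose–Einstein condensate, uniformly in the interaction strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the computation of the ground state of a trapped Bose–Einstein condensate by direct minimization of the Gross–Pitaevskii energy over finite elements of degree $p$, in dimensions one to three. Let $\varepsilon$ be the Thomas–Fermi parameter, $h$ the size of a quasi-uniform mesh, and $\ell=h+\varepsilon^{2/3}$. With no relation imposed between $h$ and $\varepsilon$, we prove that the energy error has exact order $h^{2p}\ell^{3-2p}$ and that the $L^2$ error of the modulus of the wave function has exact order $h^{p+1}\ell^{-p}$. The error in the chemical potential is at most of order $h^{2p}\ell^{2-2p}$. The length that the mesh must resolve is the width $\varepsilon^{2/3}$ of the surface layer, which is much larger than the healing length $\varepsilon$. Once this layer is resolved, the discrete minimizer is unique up to sign. We also determine the energy error on graded meshes and prove a barrier for all shape-regular meshes.

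**Key Words:** Bose–Einstein condensation, Gross–Pitaevskii equation, ground state, finite element approximation, Thomas–Fermi regime, uniform error estimate.

## 1. Introduction

Condensates produced in magnetic traps often contain millions of atoms. At very low temperature their ground state minimizes the Gross–Pitaevskii energy under a mass constraint [2, 17]. The interaction coefficient $\kappa$ is proportional to the number of atoms, so large $\kappa$ is the case of practical interest. After rescaling, the Gross–Pitaevskii equation (GPE) is then singularly perturbed, with a small parameter $\varepsilon$. Its solution approaches the Thomas–Fermi profile, whose square-root singularity is smoothed in a layer of width $\varepsilon^{2/3}$ [8, 9, 13, 14].

Bao and Tang [1] proposed to minimize the energy directly over a finite element space, and applied the method up to very large $\kappa$. For one value of $\kappa$ they observed second-order convergence of the energy, the chemical potential and the wave function, and first-order convergence in $H^1$. Convergence proofs for fixed $\kappa$ were given by Zhou [20] and, with optimal orders, by Cancès, Chakir and Maday [5]. Henning and Yadav [12] treated rotating condensates and arbitrary degree. Chu and Zhang [7] obtained $L^q$ and $W^{1,q}$ estimates and a new proof of discrete uniqueness. These results hold for sufficiently small $h$, and neither the threshold nor the constants are tracked in $\kappa$. Bao and Chai [3] and Li [16] designed layer-adapted methods, and supported their uniform convergence by matched asymptotics and computation.

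The closest rigorous result is that of Henning, Persson and Pilichos [11], which builds on work on the Ginzburg–Landau equation [6]. For linear elements they prove an $H^1$ error of order $h/\varepsilon^2$, provided that $h$ is smaller than $\varepsilon^{(d+2)/2}$ times a relative spectral gap and a coercivity constant. Their analysis allows rotation and rough potentials, which we do not consider.

In this paper we determine the error for smooth non-rotating traps, in both parameters and for every degree. We need no resolution condition and no hypothesis on a spectral gap, and the estimates concern every global discrete minimizer. For linear elements the $H^1$ error has exact order $h/\varepsilon^{2/3}$ as soon as $h\le c\varepsilon^{2/3}$. Convergence in $H^1$ is impossible unless $h/\varepsilon^{2/3}\to0$. In the variables of [1], the absolute error in the chemical potential is bounded by the square of the mesh size times a constant independent of $\kappa$.

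The main difficulty is that a finite element minimizer can change sign. In two and three dimensions, a bound on the total energy error is too weak to exclude local sign defects near the surface. We exclude them by a local comparison argument, which borrows the hole-filling technique [19] and the idea of Peierls' contour argument [18]. On meshes that do not resolve the layer, we use a test function that is insensitive to the sign.

Sections 2 and 3 set up the problem, state the results and collect bounds on the ground state. Section 4 treats the energy, and Section 5 the wave function and the chemical potential. Section 6 gives consequences for harmonic traps and graded meshes, and Section 7 concludes.

## 2. Gross–Pitaevskii equation

### 2.1 Dimensionless GPE

Let $d\in\{1,2,3\}$. For a harmonic trap $V$, the energy in [1] is
$$E_\kappa(\phi)=\int_{\mathbb R^d}\Big(\tfrac12|\nabla\phi|^2+V\phi^2+\tfrac\kappa2\phi^4\Big).$$
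Put $R=\kappa^{1/(d+2)}$, $\phi(x)=R^{-d/2}v(x/R)$ and $\varepsilon^2=1/(2R^4)$. The mass is unchanged, and $E_\kappa(\phi)=R^2E(v)$ with
$$E(v)=\int_{\mathbb R^d}\Big(\varepsilon^2|\nabla v|^2+Vv^2+\tfrac12v^4\Big).\tag{2.1}$$
We write $\delta=\varepsilon^{2/3}$, so that $\varepsilon^2=\delta^3$.

### 2.2 The trapping potential

We study (2.1) under the following assumptions, which hold for every harmonic trap.

**(V1)** $V\ge0$ is smooth, tends to infinity with at most polynomial growth, and satisfies $|\partial^\alpha V|\le C_\alpha(1+V)$ for all $\alpha$.

**(V2)** Define $\mu_0$ by $\int(\mu_0-V)_+=1$. The Thomas–Fermi region $D=\{V<\mu_0\}$ is connected, and $\nabla V\ne0$ on $\{V=\mu_0\}$.

## 3. Ground state solution

### 3.1 Minimization problem

All functions are real, and $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(\mathbb R^d)$. Let $\mathcal H=\{v\in H^1:\int Vv^2<\infty\}$. On the set $\{v\in\mathcal H:\|v\|=1\}$, the energy has a unique positive minimizer $u$ [2, 17]. It is smooth and satisfies
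$$-\varepsilon^2\Delta u+u^3=fu,\qquad f=\mu-V,\qquad \mu=E(u)+\tfrac12\int u^4.\tag{3.1}$$

### 3.2 Approximation in a bounded domain

Let $h$ be the mesh parameter. The computational domain $\Omega$ is any bounded convex polytope with
$$\operatorname{dist}(D,\mathbb R^d\setminus\Omega)\ge1+A\delta|\ln h|,\tag{3.2}$$
where $A$ is a sufficiently large fixed constant. Functions on $\Omega$ are extended by zero. Errors are measured against the ground state in $\mathbb R^d$, so they include the truncation error.

### 3.3 Discretization and main results

Fix a degree $p\ge1$ and a grading exponent $1\le\gamma<(2p+2)/3$. Take a conforming shape-regular simplicial mesh of $\Omega$ whose element diameters satisfy
$$h_T\asymp h\,(d_T+h^\gamma)^{1-1/\gamma},\qquad d_T=\min\{1,\operatorname{dist}(T,\partial D)\}.\tag{3.3}$$
The case $\gamma=1$ is a quasi-uniform mesh, which need not be fitted to $\partial D$. Let $X\subset H_0^1(\Omega)$ be the Lagrange space of degree $p$.

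Let $u_h$ be **any** minimizer of $E$ on $\{v\in X:\|v\|=1\}$, and put $\mu_h=E(u_h)+\frac12\int u_h^4$. Then
$$\varepsilon^2(\nabla u_h,\nabla\phi)+((u_h^2-f)u_h,\phi)=(\mu_h-\mu)(u_h,\phi)\qquad\text{for all }\phi\in X.\tag{3.4}$$

Constants, including those implied by $\asymp$, depend only on $V,d,p,\gamma$ and the mesh constants. Throughout, $\varepsilon\le\varepsilon_0$ and $h\le h_0$, where $\varepsilon_0$ and $h_0$ are small constants of this kind. We set
$$\ell=h^\gamma+\delta .$$

**Theorem 3.1.** *The energy error satisfies*
$$E(u_h)-E(u)\asymp h^{2p}\ell^{\,3-2p/\gamma}.$$

**Theorem 3.2.** *Let $\gamma=1$.*

*(a) For all such $h$ and $\varepsilon$,*
$$\big\||u_h|-u\big\|\asymp h^{p+1}\ell^{-p},\qquad |\mu_h-\mu|\le Ch^{2p}\ell^{\,2-2p},\qquad \|\nabla(u_h-u)\|\ge c\,(h/\ell)^p .$$

*(b) There is a constant $t_0>0$ such that, if $h\le t_0\delta$, then $u_h$ is unique up to sign and has no zero in $D$. For the sign that is positive in $D$,*
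$$\|u_h-u\|\asymp h^{p+1}\delta^{-p},\qquad \|\nabla(u_h-u)\|\asymp(h/\delta)^p .$$

The function $|u_h|$ has the same mass, density and energy as $u_h$.

**Theorem 3.3.** *Let $d\ge2$. Replace (3.3) by an arbitrary shape-regular mesh with at most $N$ elements meeting $\{\operatorname{dist}(x,D)\le1\}$. If $\delta\le cN^{-1/(d-1)}$, then*
$$E(u_h)-E(u)\ge cN^{-3/(d-1)}.$$

### 3.4 Shape of the ground state solution

Define
$$m=|f|+\delta,\qquad \rho=\min\{|f|,1\}+\delta,\qquad G=\{f\ge-\delta\},\qquad s=\operatorname{dist}(\cdot,G),\qquad \omega=e^{-bs/\delta}.$$
The constant $b>0$ may decrease from one occurrence to the next. By (V1), $m$ varies by a bounded factor on balls of radius $\delta$. Outside $G$, any fixed power of $m/\delta$ can be absorbed into $\omega$.

Let $L=-\varepsilon^2\Delta+3u^2-f$, with bilinear form $a$, and put
$$a_0(v,w)=a(v,w)-2(u^2v,w),\qquad \|w\|_*^2=\varepsilon^2\|\nabla w\|^2+\int mw^2 .$$
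By (3.1) and integration by parts,
$$a_0(u,\cdot)=0,\qquad a_0(w,w)=\varepsilon^2\int\Big|\nabla w-w\frac{\nabla u}{u}\Big|^2\ge0.\tag{3.5}$$

Estimates like the following are known for harmonic and planar traps [9, 13, 14]. We prove the form that we need.

**Lemma 3.4.**

1. *We have $u^2\asymp m$ on $G$. On $\mathbb R^d$, $u^2\le Cm$ and $\varepsilon|\nabla u|\le C\sqrt m\,u$.*
2. *For some $\vartheta\in(0,1)$, $\vartheta(u^2-f)+\frac14u^2\ge cm$ on $\mathbb R^d$. Moreover $a(w,w)\asymp\|w\|_*^2$.*
3. *Let $z=L^{-1}u$. For $|\alpha|\le p+3$,*
$$|\partial^\alpha u|\le C\rho^{1/2-|\alpha|}\omega,\qquad |\partial^\alpha z|\le C\rho^{-1/2-|\alpha|}\omega.$$
4. *We have $|\mu-\mu_0|\le C\delta^2$. Hence $D\subset G$ and $\rho\asymp\delta+\min\{1,\operatorname{dist}(\cdot,\partial D)\}$.*
5. *For some $K_0$, $|\nabla^{p+1}u|\ge cf^{-1/2-p}$ wherever $K_0\delta\le f\le1/K_0$.*

*Proof.* (1) A fixed trial function gives $0\le\mu\le2E(u)\le C$.

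Suppose $f\le F$ on $B(x,\delta)$, with $F\ge0$. Then $\sqrt F+C\varepsilon\delta/(\delta^2-|y-x|^2)$ is a supersolution of (3.1) that blows up on the boundary of the ball. Hence $u(x)\le\sqrt F+C\delta^{1/2}$.

Suppose instead that $f\ge F$ on the ball. Let $\varphi$ be its first Dirichlet eigenfunction, with $\varphi(x)=\max\varphi=1$, and let $\tau$ be maximal with $\tau\varphi\le u$. At a touching point, (3.1) gives $u^2\ge F-C\delta$. Hence $u(x)^2\ge\tau^2\ge F-C\delta$.

Together these bounds give
$$|u-\sqrt{f_+}|\le C\delta^{1/2},\qquad u^2\ge f-C\delta.$$
Since $\|u\|=1$ and $\int Vu^2\le C$, it follows that $\mu\to\mu_0$ as $\varepsilon\to0$. By (V2) and the coarea formula we then have, for small $\lambda>0$ and $k>1$,
$$|\{\rho\le\lambda\}|\le C\lambda,\qquad \int_{\rho\ge\lambda}\rho^{-k}\omega\le C_k\lambda^{1-k},\qquad \int_{\mathbb R^d\setminus G}\omega\le C\delta.\tag{3.6}$$

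We have $\varepsilon^2|\Delta u|\le Cmu$. Harnack's inequality and the interior gradient estimate on balls of radius $c\varepsilon/\sqrt m$ give the gradient bound. In particular, $|\nabla\ln u|\le C/\delta$ where $|f|\le C\delta$. Following $\nabla f$ over a distance $C\delta$ extends the bound $u^2\ge cm$ from $\{f\ge C\delta\}$ to all of $G$.

(2) On $G$, use (1) and take $\vartheta$ small. Outside $G$, use $-f\ge m/2$. Coercivity follows from $a(w,w)\ge\vartheta a_0(w,w)+2\|uw\|^2$.

(3) Outside $G$ we have $\delta^2\Delta u\ge u$. Comparison on $B(x,s(x))$ with a multiple of $\sum_i\cosh((y_i-x_i)/\delta)$ gives $u\le C\rho^{1/2}\omega$.

For a real exponent $j$, put
$$W=\psi u^{1-\vartheta},\qquad \psi=(\tanh^2f+K^2\delta^2)^{j/2}.$$
By (3.1) and (2),
$$Lu^{1-\vartheta}\ge\big(\vartheta(u^2-f)+2u^2\big)u^{1-\vartheta}\ge cmu^{1-\vartheta}.$$
Also $|\nabla\psi|\le C\psi/(K\delta)$ and $|\Delta\psi|\le C\psi/(K\delta)^2$. By (1), the terms of $LW$ that contain derivatives of $\psi$ are at most $CmW/K$. So $LW\ge cmW$ for a large fixed $K$, and $\psi\asymp\rho^j$. Testing with $(\pm w-CW)_+$ and using coercivity gives, for $w\in\mathcal H$,
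$$|Lw|\le m\rho^ju^{1-\vartheta}\quad\Longrightarrow\quad|w|\le C\rho^ju^{1-\vartheta}.\tag{3.7}$$

For fixed $\varepsilon$, all derivatives of $u$ lie in $\mathcal H$, by decay and local elliptic estimates. Differentiating (3.1) expresses $L\partial^\alpha u$ as a sum of terms
$$\partial^{\alpha_1}f\,\partial^{\alpha_2}u\qquad\text{and}\qquad\partial^{\alpha_1}u\,\partial^{\alpha_2}u\,\partial^{\alpha_3}u.$$
In each term the orders add up to $|\alpha|$, and every derivative of $u$ has order less than $|\alpha|$. Since $|\partial^\alpha f|\le Cm\rho^{-|\alpha|}$, induction with (3.7) gives
$$|\partial^\alpha u|\le C\rho^{\vartheta/2-|\alpha|}u^{1-\vartheta}.$$
The same argument, starting from $Lz=u$, gives $|\partial^\alpha z|\le C\rho^{\vartheta/2-1-|\alpha|}u^{1-\vartheta}$. These bounds imply (3).

(4) On $G$ we have $u^2-f=\varepsilon^2\Delta u/u$. Therefore
$$|\partial^\alpha(u^2-f)|\le C\delta^3\rho^{-2-|\alpha|}\quad\text{on }G,\qquad|\alpha|\le p+1.\tag{3.8}$$
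With (3.6) this gives $\int f_+=1+O(\delta^2)$, and (4) follows.

(5) By (3.8), $\nabla^{p+1}(u-\sqrt f)=O(\delta^3f^{-7/2-p})$ where $f\ge K_0\delta$. On the other hand, for small $f>0$,
$$|\nabla^{p+1}\sqrt f|\ge c|\nabla f|^{p+1}f^{-1/2-p}-Cf^{1/2-p}.$$
Use (V2) and take $K_0$ large. ∎

## 4. Error in the energy

### 4.1 A local form of the energy error

For $v\in\mathcal H$ put $Q(v)=E(v)-E(u)-\mu(\|v\|^2-1)$. Expanding gives
$$Q(v)=a_0(v,v)+\tfrac12\|v^2-u^2\|^2.\tag{4.1}$$
This identity is the splitting of Lassoued and Mironescu [15]; see also [5].

With $e=|v|-u$ we have $a_0(v,v)=a_0(e,e)$. We average the definition of $a_0$ with its expression (3.5). This gives $Q(v)=\int q(v)$, where
$$q(v)=(1-\vartheta)\varepsilon^2\Big|\nabla e-e\frac{\nabla u}u\Big|^2+\vartheta\big(\varepsilon^2|\nabla e|^2+(u^2-f)e^2\big)+\tfrac12(v^2-u^2)^2 .$$
The density $q(v)$ depends only on $|v|$. Define also
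$$n(w)=\varepsilon^2|\nabla w|^2+mw^2+w^4,\qquad v_-=\max\{-v,0\}.$$

**Lemma 4.1.** *Almost everywhere,*
$$q(v)\asymp n(e),\qquad c\,n(e)\le n(v-u)\le C\big(n(e)+muv_-\big).$$

*Proof.* We have $(v^2-u^2)^2=e^2(|v|+u)^2\ge\frac12(u^2e^2+e^4)$. So the first assertion follows from Lemma 3.4(1) and (2).

The second assertion needs proof only where $v<0$. There $v-u=-(e+2u)$ and $u\le|v-u|$. Moreover $n(u)\le Cmu^2$ and $u^2\le e^2+2uv_-$. These facts give both inequalities. ∎

Write $\eta^2=Q(u_h)=E(u_h)-E(u)$.

**Lemma 4.2.** *If $w\in X$ and $Q(w)\le c$, then $\eta^2\le CQ(w)$. If $\eta^2\le c$, then*
$$Q(u_h)\le Q(w)+C\eta\,\big|\|w\|^2-1\big|\qquad\text{for all }w\in X.\tag{4.2}$$

*Proof.* Let $Q(w)\le c$, and fix a ball outside which $m\ge1$. Inside the ball, apply the Cauchy–Schwarz inequality to $w^2-u^2$. Outside it, use $|w^2-u^2|\le2u|e|+e^2$ with $e=|w|-u$. This gives $|\|w\|^2-1|\le CQ(w)^{1/2}$.

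Inserting $w/\|w\|$ into (4.1) now yields
$$\eta^2\le Q(w/\|w\|)\le Q(w)+C\,\big|\|w\|^2-1\big|\,Q(w)^{1/2}.$$
This proves the first claim, and also (4.2) when $Q(w)\le\eta^2$. Otherwise (4.2) is trivial. ∎

### 4.2 Upper bound in Theorem 3.1

Let $I$ be nodal interpolation into $X$, with the values on $\partial\Omega$ set to zero. By (3.2) and Lemma 3.4(3), for $A$ large,
$$|u|+|\nabla u|+|z|+|\nabla z|\le C(h\delta)^{p+3}\omega\quad\text{where }\operatorname{dist}(x,\mathbb R^d\setminus\Omega)\le\tfrac14.\tag{4.3}$$

Call $T$ *regular* if $d_T+\delta\ge h^\gamma$. On a regular element,
$$\rho\asymp d_T+\delta\ge c\ell,\qquad h_T\le Ch\rho^{1-1/\gamma}\le C\rho,\qquad \sup_Ts\le C(\inf_Ts+\delta).$$
The standard interpolation estimate [4] therefore gives, pointwise on $T$,
$$n(u-Iu)\le C\big(\delta^3h_T^{2p}\rho^{-1-2p}+h_T^{2p+2}\rho^{-2p}\big)\omega.\tag{4.4}$$
By (4.3), the same bound holds on boundary elements, and outside $\Omega$ with $h_T$ replaced by $h$.

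Since $(2p+2)/\gamma>3$, (3.6) bounds the integral of (4.4) over all these regions by
$$C\delta^3h^{2p}\ell^{-2p/\gamma}+Ch^{2p+2}\ell^{\,3-(2p+2)/\gamma}\le Ch^{2p}\ell^{\,3-2p/\gamma}.$$

Other elements exist only if $h^\gamma\asymp\ell$. They have diameter of order $\ell$ and lie in $\{\rho\le C\ell\}$. On them $u+|Iu|\le C\ell^{1/2}$ and $|\nabla Iu|\le C\ell^{-1/2}$. Their contribution is at most
$$C\ell^3+C\delta^3\int_{\rho\le C\ell}\rho^{-1}\le C\ell^3+C\delta^3\ln(C\ell/\delta)\le C\ell^3 ,$$
and in this case $\ell^3\asymp h^{2p}\ell^{3-2p/\gamma}$. Lemmas 4.1 and 4.2 give the upper bound. ∎

### 4.3 Lower bounds

Let $P$ be a polynomial of degree at most $p+1$ on a simplex $T$. Let $S\subset T$ with $|S|\ge|T|/2$. Then
$$\|P\|_{L^\infty(T)}\le C|T|^{-1/k}\|P\|_{L^k(S)},\qquad k=2,6.\tag{4.5}$$
This Remez inequality follows by compactness on the reference simplex, because the zero set of a nonzero polynomial has measure zero.

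**Lemma 4.3.** *Let $T$ be a shape-regular simplex on which $f\asymp\lambda$ and $K_0\delta\le f\le1/K_0$. Suppose $h_T\le c_*\lambda$, with $c_*$ a small constant. If $v$ is a polynomial of degree at most $p$, and $w$ is $v$ or $|v|$, then*
$$\int_T|\nabla^j(w-u)|^2\ge c\,h_T^{2(p+1-j)}\lambda^{-1-2p}|T|,\qquad j=0,1.$$

*Proof.* On a set $S$ of at least half the measure of $T$, we have $w=\pm v$ with a fixed sign. Let $P$ be the Taylor polynomial of $u$ of degree $p+1$ at a point of $T$. Lemma 3.4(5) and the inverse inequality give
$$\|\nabla^j(\pm v-P)\|_{L^\infty(T)}\ge c\,h_T^{p+1-j}\lambda^{-1/2-p}.$$
Apply (4.5). By Lemma 3.4(3), the Taylor remainder is smaller than this bound by a factor $Cc_*$. ∎

Fix $K$ large. The elements meeting $\{K\ell\le f\le2K\ell\}$ satisfy the hypotheses of Lemma 4.3 with $\lambda=K\ell$. Their total volume is at least $c\ell$, and $h_T\asymp h\ell^{1-1/\gamma}$ on them. By Lemma 4.1,
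$$\eta^2\ge c\,h^{2p}\ell^{-2p/\gamma}\big(\delta^3+\ell^3h^2\ell^{-2/\gamma}\big)\ge c\,h^{2p}\ell^{\,3-2p/\gamma}.$$
The last step uses that $\delta\ge\ell/2$ or $h^\gamma\ge\ell/2$. This completes the proof of Theorem 3.1. For $\gamma=1$, the same summation gives all the lower bounds in Theorem 3.2.

*Proof of Theorem 3.3.* Put $\lambda=c_1N^{-1/(d-1)}$. For small $c_1$ there are $2N$ disjoint balls of radius $c_*\lambda$ centered on $\{f=\lambda\}$. For each ball, choose an element containing its center.

At most $N$ of the balls contain their chosen element. For each other ball, shrink the element about the center to diameter $c_*\lambda$. The resulting simplex lies in the ball, and $u_h$ is a polynomial on it. If $\delta\le c\lambda$, Lemma 4.3 shows that this simplex contributes at least $c\lambda^{d+2}$ to $\int m(|u_h|-u)^2$. Hence $\eta^2\ge cN\lambda^{d+2}\ge c\lambda^3$. ∎

## 5. Error in the wave function and the chemical potential

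In this section $\gamma=1$, and we write
$$v=u_h,\qquad e=|v|-u,\qquad t=h/\delta.$$

### 5.1 Exclusion of local defects

For $t\le1$, Theorem 3.1 and (4.4) give
$$\eta^2\le C\delta^3t^{2p},\qquad n(u-Iu)+\eta^2\omega\le C\delta^2t^2\omega.\tag{5.1}$$
Our first lemma says that $v$ is almost minimal on every set.

**Lemma 5.1.** *Let $t\le1$. If $w\in X$ and $|w|=|v|$ outside an open set $U$, then*
$$\int_Un(e)\le C\int_U\big(n(w-u)+\eta^2\omega\big).$$

*Proof.* We have $q(w)=q(v)$ almost everywhere outside $U$. So (4.2) gives
$$\int_Uq(v)\le\int_Uq(w)+C\eta\int_U\big(|v^2-u^2|+|w^2-u^2|\big).$$
Since $u^2\le Cm\omega$ and $\eta/\delta\le C\delta^{1/2}$ is small, Young's inequality gives
$$C\eta|v^2-u^2|\le C\eta(2u|e|+e^2)\le\tfrac12q(v)+C\eta^2\omega.$$
The same bound holds for $w$. Conclude with Lemma 4.1. ∎

The next lemma controls sign changes outside the condensate.

**Lemma 5.2.** *Let $O$ be open. Let $y=\sigma v$ on $O$, where $\sigma=\pm1$ is locally constant, and suppose $y\ge0$ on $O\cap G$. Put $Z=muy_-$. For every bounded Lipschitz function $\chi\ge0$ supported in $O$,*
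$$\int\chi Z\le C\int\chi\,n(e)+C\delta\int|\nabla\chi|Z .$$

*Proof.* Expand the identity $a_0(u,\chi y_-)=0$. Where $y<0$ we are outside $G$, and $y_-=|v|$. There
$$u^2-f\ge\tfrac m2,\qquad-\nabla u\cdot\nabla y_-\le\tfrac14|\nabla e|^2,\qquad\varepsilon^2|\nabla u|\le C\delta mu .$$
The claim follows. ∎

**Proposition 5.3.** *For every small $\beta>0$ there is $t_0>0$ such that $t\le t_0$ implies $|e|<\beta\delta^{1/2}$ on $\mathbb R^d$.*

*Proof.* Take $\beta$ so small that $u>\beta\delta^{1/2}$ on $G$. Suppose that
$$\mathcal B=\{|e|\ge\beta\delta^{1/2}\}$$
is nonempty. By (4.3) it is a compact subset of $\Omega$, and $v\ne0$ on $G\setminus\mathcal B$. Choose a maximal $2\delta$-separated set $x_1,\dots,x_J$ in $\mathcal B$. We show that the error near these points is larger than minimality allows.

*Step 1: each defect costs energy.* Let $T$ be an element containing $x_i$. On at least half of $T$, we have $|v|=\pm v$ with a fixed sign. Apply (4.5) to $\pm v-u(x_i)$, whose modulus at $x_i$ is at least $\beta\delta^{1/2}$. The oscillation of $u$ on $T$ is at most $Ct\delta^{1/2}$. For small $t$ we obtain
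$$\|e\|_{L^6(T)}\ge c\beta\delta^{1/2}h^{d/6}.$$
The scaled Sobolev inequality on $B(x_i,\delta)\supset T$ gives
$$\|e\|^2_{L^6(T)}\le C\delta^{-1-2d/3}\int_{B(x_i,\delta)}n(e).$$
These balls are disjoint and $d\le3$, so
$$\int_{\bigcup_iB(x_i,\delta)}n(e)\ge c\beta^2J\delta^{d+2}\,t.\tag{5.2}$$

*Step 2: a sign away from the defects.* By (V2), any two points of $G$ can be joined in $G$ by a path of length at most $C_G$ times their distance. Put
$$\Lambda=1+2C_G,\qquad r(x)=\frac{\operatorname{dist}(x,\mathcal B)-\Lambda s(x)}{\delta},\qquad O=\{r>0\}.$$
For $x\in O$, let $\sigma(x)$ be the sign of $v$ at a point of $G$ nearest to $x$.

Let $x'$ be equal or close to $x$. Points of $G$ nearest to $x$ and to $x'$ can be joined by a path in $G$ that stays within $\Lambda s(x)+C|x-x'|$ of $x$. This path misses $\mathcal B$, so $v$ keeps its sign along it. Hence $\sigma$ is well defined and locally constant. The function $y=\sigma v$ satisfies the hypotheses of Lemma 5.2, and we put $Z=muy_-$.

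If $r(x)<\tau$, then $|x-x_i|<(\tau+2)\delta+\Lambda s(x)$ for some $i$. Since $\omega$ decays exponentially in $s/\delta$,
$$\int_{r<\tau}\omega\le CJ\tau^d\delta^d\qquad(\tau\ge1).\tag{5.3}$$

*Step 3: a competitor.* For small $t$, the function $r$ oscillates by at most $1$ on each element. For $\tau\ge2$ put
$$\zeta=\min\{1,(r-\tau-1)_+\},\qquad w=I\big(u+\zeta(y-u)\big),$$
where $\zeta(y-u)$ is extended by zero outside $O$. Then $|w|=|v|$ outside $U=\{r<\tau+3\}$. On elements contained in $\{r\le\tau+1\}$ we have $w=Iu$.

Every other element $T$ meeting $U$ lies in $\{\tau\le r\le\tau+4\}$. On it, $w-Iu=I(\zeta(y-Iu))$, and $y-Iu$ is a polynomial. Equivalence of norms on polynomials and the bound $\varepsilon^2|\nabla\zeta|^2\le Cm$ give
$$\int_Tn(w-Iu)\le C\int_Tn(y-Iu).$$
Lemma 4.1 gives $n(y-u)\le C(n(e)+Z)$. Combining Lemma 5.1 with (5.1) and (5.3), we obtain
$$\int_{r<\tau}n(e)\le C\int_{\tau\le r\le\tau+4}\big(n(e)+Z\big)+CJ\tau^d\delta^{d+2}t^2.\tag{5.4}$$

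*Step 4: averaging over $\tau$.* For $0<\nu\le1$ and $M\ge2$, define
$$k(\tau)=e^{-\nu|\tau-M|},\qquad Y=\int e^{-\nu(r-M)_+}\,n(e).$$
Apply Lemma 5.2 with $\chi=k(r)\min\{1,(r-1)_+\}$. This weight satisfies
$$\delta|\nabla\chi|\le C\nu\chi+Ce^{-\nu M}\mathbf 1_{\{1<r<2\}}.$$
For small $\nu$, the first term is absorbed into the left side.

Since $Z$ vanishes on $G$, we have $Z\le mu(u+|e|)\le C(n(e)+\delta^2\omega)$ wherever $Z\ne0$. Using (5.3) for the second term, we get
$$\int_{r\ge2}k(r)Z\le CY+Ce^{-\nu M}J\delta^{d+2}.$$

Now multiply (5.4) by $k(\tau)$ and integrate over $\tau\ge2$. The left side becomes at least $Y/\nu$. Thus
$$\frac Y\nu\le CY+Ce^{-\nu M}J\delta^{d+2}+C_\nu M^dJ\delta^{d+2}t^2,$$
where $C$ is independent of $\nu$ and $M$. Fix $\nu$ small enough to absorb $CY$, and take $M=2\nu^{-1}|\ln t|$. Then
$$Y\le CJ\delta^{d+2}\,t^2|\ln t|^d .$$
The balls in (5.2) lie in $\{r<1\}$, so $Y\ge c\beta^2J\delta^{d+2}t$. For small $t$ this is a contradiction. ∎

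### 5.2 Meshes that resolve the layer

Let $t\le t_0$, with $\beta$ a small constant fixed below. Since $G$ is connected, we may choose the sign of $v$ so that $v>0$ on $G$.

Every component of $\{u>\beta\delta^{1/2}\}$ contains a local maximum of $u$. At such a point $f\ge u^2$ by (3.1), so the component meets $G$. As $v$ has no zero on the component, $v>0$ there. Hence the signed error $g=v-u$ satisfies
$$|g|\le3\beta\delta^{1/2},\qquad\|g\|_*\le C\eta\le C\delta^{3/2}t^p.\tag{5.5}$$
The second bound follows from Lemma 4.1 and Lemma 5.2 with $\chi=1$. It gives $\|\nabla g\|\le Ct^p$ and $\|g\|\le C\delta t^p$.

Subtracting (3.1) from (3.4) gives
$$\tilde a(g,\phi)=(\mu_h-\mu)(v,\phi)\quad\text{for all }\phi\in X,\qquad \tilde a(w,\phi):=a(w,\phi)+((3ug+g^2)w,\phi).\tag{5.6}$$
We have $|3ug+g^2|\le C\beta m$. So $\tilde a$ is bounded and coercive in $\|\cdot\|_*$ when $\beta$ is small. The duality arguments below follow the pattern of [5], with weights.

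*Chemical potential.* Normalization gives $a(g,z)=(g,u)=-\frac12\|g\|^2$. Taking $\phi=Iz$ in (5.6), we get
$$(\mu_h-\mu)(v,Iz)=a(g,Iz-z)-\tfrac12\|g\|^2+((3u+g)g^2,Iz).$$
Lemma 3.4(3), (3.6) and (4.3) give
$$\|z-Iz\|_*\le C\delta^{1/2}t^p,\qquad|Iz|\le C\rho^{-1/2}\omega .$$
Since $|3u+g|\le C\rho^{1/2}$, the right side of the identity is $O(\delta^2t^{2p})$.

By the Cauchy–Schwarz inequality, $1=a(z,u)^2\le a(z,z)\,a(u,u)$. Hence
$$(u,z)=a(z,z)\ge\Big(2\int u^4\Big)^{-1}\ge c.$$
Also $(v,Iz)=(u,z)+O(\delta^{1/2})$. Therefore
$$|\mu_h-\mu|\le C\delta^2t^{2p}.\tag{5.7}$$

*Uniqueness.* Let $v_1,v_2$ be minimizers that are positive on $G$, with chemical potentials $\mu_1,\mu_2$. Put $w=v_1-v_2$. Subtract the two equations (3.4) and test with $w$. We have
$$(v_1+v_2,w)=0,\qquad v_1^2+v_1v_2+v_2^2=3u^2+O(\beta m).$$
For small $\beta$, which we now fix, (5.7) gives
$$c\|w\|_*^2\le\tfrac12|\mu_1+\mu_2-2\mu|\,\|w\|^2\le C\delta\|w\|_*^2 .$$
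Hence $w=0$.

*The $L^2$ error.* Put $\chi=\min\{1,4\operatorname{dist}(\cdot,\mathbb R^d\setminus\Omega)\}$ and $\tilde g=v-\chi u\in H_0^1(\Omega)$. Let $y\in H_0^1(\Omega)$ solve
$$\tilde a(\phi,y)=(\tilde g,\phi)\qquad\text{for all }\phi\in H_0^1(\Omega).$$
With $\psi=(m+K\delta)^{1/2}$, testing with $\psi^2y$ gives
$$\tilde a(\psi y,\psi y)=(\tilde g,\psi^2y)+\varepsilon^2\|y\nabla\psi\|^2 .$$
Since $|\nabla\psi|\le C\psi/(K\delta)$, the last term is absorbed for a large fixed $K$. This bounds the first two terms in
$$\|my\|+\varepsilon\|\sqrt m\,\nabla y\|+\varepsilon^2\|\nabla^2y\|_{L^2(\Omega)}\le C\|\tilde g\| .$$
The third term is bounded by the equation for $y$ and the inequality $\|\nabla^2y\|_{L^2(\Omega)}\le\|\Delta y\|_{L^2(\Omega)}$. That inequality holds for the Dirichlet problem on convex domains [10].

The Scott–Zhang interpolant $\Pi y\in X$ [4] therefore satisfies
$$\|y-\Pi y\|_*\le C\frac h\varepsilon\|\tilde g\|,\qquad\|\Pi y\|\le\frac C\delta\|\tilde g\| .$$
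By (5.6),
$$\|\tilde g\|^2=\tilde a(g,y-\Pi y)+(\mu_h-\mu)(v,\Pi y)+\tilde a((1-\chi)u,y).$$
Estimate the three terms by (5.5), (5.7) and (4.3), respectively. Each is at most $C\delta t^{p+1}\|\tilde g\|$. Using (4.3) once more,
$$\|g\|\le C\delta t^{p+1}=Ch^{p+1}\delta^{-p}.$$
Since $|e|\le|g|$, this proves Theorem 3.2 for $t\le t_0$.

### 5.3 Meshes that do not resolve the layer

Let $t>t_0$. Then $h\asymp\ell$ and $\eta^2\le C\ell^3$. By Lemma 4.1 and (3.6),
$$\|e\|^2\le\ell^{-1}\int me^2+|\{m\le\ell\}|^{1/2}\Big(\int e^4\Big)^{1/2}\le C\ell^2.\tag{5.8}$$
This is the required $L^2$ bound. It remains to show that $|\mu_h-\mu|\le C\ell^2$.

Let $\zeta$ be a smooth function of $f/\ell$, with values in $[0,1]$. Let it vanish for $f\le K\ell$ and equal $1$ for $f\ge2K\ell$. Put
$$\Phi=\zeta/u^2,\qquad\phi=I(\Phi v),\qquad\Theta=v\phi .$$
For large $K$, each element $T$ meeting the support of $\zeta$ lies in $\{f\ge\ell\}$, and $f$ varies by a bounded factor on it. On such an element, $\Phi\le C/f$ and $|\nabla\Phi|\le C/f^2$. Freezing $\Phi$ at one point of $T$ gives
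$$|\phi-\Phi v|\le Chf^{-2}\|v\|_{L^\infty(T)},\qquad|\nabla\phi|\le Cf^{-1}|\nabla v|+Cf^{-2}\|v\|_{L^\infty(T)} .$$

Let $\xi$ be the piecewise constant function equal to $|T|^{-1/2}\|v^2-u^2\|_{L^2(T)}$ on $T$. Then $\|\xi\|\le C\ell^{3/2}$. The inverse inequality applied to $v^2$ gives $\|v\|_{L^\infty(T)}^2\le C(f+\xi)$. Consequently, on these elements,
$$|\Theta-\zeta|\le C\Big(\frac{|v^2-u^2|+\xi}\ell+\frac hf\Big).$$
Elsewhere $\Theta=\zeta=0$. By (3.6), $\|\Theta-\zeta\|\le C\ell^{1/2}$. In particular $\int\Theta\ge c$.

Test (3.4) with $\phi$ and use $\int(v^2-u^2)=0$:
$$(\mu_h-\mu)\int\Theta=\varepsilon^2(\nabla v,\nabla\phi)+\int(u^2-f)\Theta+\int(v^2-u^2)(\Theta-\zeta)+\int(v^2-u^2)(\zeta-1).$$
We bound the four terms in turn.

1. On $\{f\ge\ell\}$ we have $|\nabla v|^2\le C/f+2|\nabla e|^2$. So the first term is at most
$$C\varepsilon^2\int_{f\ge\ell}\big(f^{-2}+f^{-1}|\nabla e|^2+\xi f^{-3}\big)\le C\frac{\delta^3+\eta^2}\ell\le C\ell^2 .$$
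2. By (3.8), the second term is at most $C\delta^3\int_{f\ge\ell}f^{-2}(1+|\Theta-\zeta|)\le C\delta^3/\ell\le C\ell^2$.
3. The third term is at most $C\eta\,\ell^{1/2}\le C\ell^2$.
4. By Lemma 3.4(3), (3.6) and (5.8), the fourth term is at most $2\|u\|_{L^2(\{f\le2K\ell\})}\|e\|+\|e\|^2\le C\ell^2$.

This completes the proof of Theorem 3.2. ∎

## 6. Consequences

### 6.1 Results for the harmonic trap

Return to the variables of [1]. Let $\phi_g$ and $\mu_g$ be the ground state and its chemical potential, and let $\phi_g^H$ and $\mu_g^H$ be their approximations on a quasi-uniform mesh of size $H=Rh$. Recall that $R=\kappa^{1/(d+2)}$. For $\kappa\ge\kappa_0$ and $H\le h_0R$, Theorems 3.1 and 3.2 give
$$E_\kappa(\phi_g^H)-E_\kappa(\phi_g)\asymp R^{-1}H^{2p}\big(H+R^{-1/3}\big)^{3-2p},$$
$$\big\||\phi_g^H|-\phi_g\big\|\asymp R^{-1}H^{p+1}\big(H+R^{-1/3}\big)^{-p},$$
$$|\mu_g^H-\mu_g|\le CH^{2p}\big(H+R^{-1/3}\big)^{2-2p}\le CH^2 .$$

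The second order observed in [1] for the chemical potential thus holds with a constant independent of $\kappa$, although $\mu_g$ grows like $R^2$. Uniqueness and the classical orders hold for $H\le cR^{-1/3}$, whereas the healing length is of order $R^{-1}$. When $H\ge R^{-1/3}$, the energy error has exact order $H^3/R$ for every $p$. On such meshes, raising the degree does not improve the order.

### 6.2 Results for graded meshes

The size function in (3.3) is Lipschitz, so such meshes can be built on a box by local dyadic refinement. Take $\gamma=\max\{1,2p/3\}$. The grading does not depend on $\varepsilon$, and Theorem 3.1 gives
$$E(u_h)-E(u)\le Ch^{2p}\qquad\text{for all }\varepsilon\le\varepsilon_0 .$$

The number of elements meeting $\{\operatorname{dist}(x,D)\le1\}$ is
$$N\asymp h^{-d}\int_0^1(\lambda+h^\gamma)^{-d(1-1/\gamma)}\,d\lambda .$$
The remaining elements have diameter of order $h$, and by (3.2) they need add at most a logarithmic factor to the count. Evaluating the integral gives the following bounds, uniformly in $\varepsilon$.

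| Case | Bound on the energy error |
|---|---|
| $d=1$, or $p\le2$ | $CN^{-2p/d}$ |
| $d=2$, $p=3$ | $C(N/\ln N)^{-3}$ |
| $d=2$, $p\ge4$, or $d=3$, $p\ge3$ | $CN^{-3/(d-1)}$ |

The first line is the classical order for fixed $\varepsilon$. By Theorem 3.3, no shape-regular meshes improve on the last line uniformly in $\varepsilon$, or on the second line by more than its logarithmic factor.

## 7. Conclusions

We have determined how the error of direct finite element minimization depends jointly on the mesh size and the interaction strength. The bounds are two-sided for the energy and the $L^2$ error, and for the $H^1$ error on meshes that resolve the layer. They show that the relevant mesh scale is $\varepsilon^{2/3}$. Grading toward the Thomas–Fermi surface restores the energy order $h^{2p}$ uniformly in $\varepsilon$.

The analysis concerns global minimizers, exact integration and simplicial elements. It does not address the nonlinear solver. For the chemical potential we have proved only an upper bound. Sharp maximum-norm estimates, uniqueness on unresolved meshes and rotating condensates are not covered.
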